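\documentclass[12pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{mathpazo}
\usepackage{amssymb,setspace}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\Omega}
\newcommand{\Dc}{\overline{\Omega}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\onehalfspace

\title[Compact Hankel operators and boundary discs]{A short proof that continuous
symbols of compact Hankel operators are holomorphic along boundary discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Clos, \c{C}elik, and \c{S}ahuto\u{g}lu showed that if $\phi\in C(\overline{\Omega})$
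induces a compact Hankel operator on $A^2(\Omega)$, then $\phi$ is holomorphic along
every analytic disc in $b\Omega$. Here $\Omega$ is bounded, and is either a Lipschitz
pseudoconvex domain in $\mathbb{C}^2$ or a convex domain in $\mathbb{C}^n$. We derive
both cases by integrating one elementary inequality over a family of discs in $\Omega$.
\end{abstract}

\maketitle

For a bounded domain $\D\subset\C^n$, write $A^2(\D)$ for the holomorphic functions in
$L^2(\D)$ and $P$ for the orthogonal projection onto this closed subspace. A bounded
function $\phi$ determines the Hankel operator
\[H_{\phi}:A^2(\D)\to L^2(\D),\qquad H_{\phi}g=\phi g-P(\phi g).\]
By an analytic disc in a set $X\subset\C^n$ we mean any holomorphic map from the unit
disc $\DD$ to $\C^n$ with values in $X$.

\v{Z}eljko \v{C}u\v{c}kovi\'c and S\"onmez \c{S}ahuto\u{g}lu \cite{CS09} found that, for
smooth symbols on certain smooth pseudoconvex domains, compactness of $H_\phi$ forces
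$\phi$ to be holomorphic along the analytic discs in the boundary. Continuous symbols
were treated by Trieu Le \cite{Le10} on the polydisc, and by Timothy Clos and
\c{S}ahuto\u{g}lu \cite{ClS18} on convex Reinhardt domains in $\C^2$. Then Clos, Mehmet
\c{C}elik, and \c{S}ahuto\u{g}lu \cite{CCS18} obtained the following two theorems, of
which we give simpler proofs.

\begin{theorem}[Clos--\c{C}elik--\c{S}ahuto\u{g}lu]\label{ThmC2}
Suppose that $\D\subset\C^2$ is a bounded pseudoconvex domain whose boundary is
Lipschitz. If $\phi\in C(\Dc)$ and $H_\phi$ is compact, then $\phi\circ f$ is
holomorphic for every analytic disc $f$ in $b\D$.
\end{theorem}

\begin{theorem}[Clos--\c{C}elik--\c{S}ahuto\u{g}lu]\label{ThmConvex}
Suppose that $\D\subset\C^n$ is a bounded convex domain. If $\phi\in C(\Dc)$ and
$H_\phi$ is compact, then $\phi\circ f$ is holomorphic for every analytic disc $f$ in
$b\D$.
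\end{theorem}

The only earlier proof of Theorem \ref{ThmC2} that we know is the original one. It
localizes compactness by means of the approximate extension operator of
\cite[Lemma 3]{Sah12}, transports the localized Hankel operator by a biholomorphism,
and mollifies the symbol. Our proof has none of these three steps. Its only
non-elementary ingredient is H\"ormander's unweighted $L^2$ estimate for $\dbar$,
which is applied once.

The shortest earlier proof of Theorem \ref{ThmConvex} that we know is due to
\c{C}elik, \c{S}ahuto\u{g}lu, and Emil Straube \cite{CSS20}, who also corrected a
geometric point in \cite{CCS18} and extended the result to forms. They reduce to an
affine disc, place the product of this disc with a transversal slice inside $\D$, and
test $H_\phi$ on functions whose poles approach the boundary. These functions are
normalized with the help of a non-integrability lemma from \cite{CCS18}. Our proof needs
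no affine disc, slice, or such lemma. It takes convex combinations of the given disc
with the points of $\D$, and tests $H_\phi$ on exponentials.

Theorem \ref{ThmConvex} and its converse also follow from a theorem of Andrew Zimmer
\cite{Zim21}, whose proof rests on deep results in K\"ahler geometry. We do not use it.

\begin{theorem*}[Zimmer]
Suppose that $\D$ is a bounded domain with $C^0$ boundary and bounded intrinsic
geometry, for example a bounded convex domain. For $\phi\in C(\Dc)$, compactness of
$H_\phi$ is equivalent to holomorphy of $\phi\circ f$ for all analytic discs $f$ in
$b\D$.
\end{theorem*}

\begin{remark}
The restriction on the dimension in Theorem \ref{ThmC2} is needed. Qianyun Wang, Yuan
Yuan, and Xu Zhang \cite{WYZ26} recently constructed a smooth bounded pseudoconvex
domain in $\C^3$ with a compact $\dbar$-Neumann operator and a non-constant analytic
disc $f$ in its boundary. On this domain each $H_{\overline{z}_k}$ is compact by
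\cite[Lemma 1 and Proposition 4]{FS01}, although some $\overline{z}_k\circ f$ is not
holomorphic.
\end{remark}

We begin with the inequality that the two proofs share. The next two sections deduce
Theorems \ref{ThmC2} and \ref{ThmConvex} from it, independently of each other.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{An inequality along discs}

We write $\|\cdot\|_U$ for the $L^2$ norm on $U$, allowing the value $+\infty$. After
multiplying the symbol by a constant, we assume from now on that $|\phi|\leq 1$. For
continuous $\phi$ the function $H_\phi g$ is continuous on $\D$, so it can be
restricted to a disc.

\begin{lemma}\label{LemDisc}
Let $\D\subset\C^n$ be a bounded domain, let $\phi\in C(\Dc)$ with $|\phi|\leq1$, and
let $f$ be an analytic disc in $b\D$ for which $\phi\circ f$ is not holomorphic. Then
there is $\delta>0$ such that
\begin{equation}\label{EqDisc}
\delta|a|\leq\|(H_\phi g)\circ F\|_{\DD}+\|g\circ F-a\|_{\DD}
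\end{equation}
for all $a\in\C$, all $g\in A^2(\D)$, and all analytic discs $F$ in $\D$ with
$\sup_{\DD}|F-f|\leq\delta$.
\end{lemma}

\begin{proof}
The bounded continuous function $\phi\circ f$ lies at positive distance from the closed
subspace $A^2(\DD)$ of $L^2(\DD)$. As $\phi$ is uniformly continuous, there is
$\delta>0$ such that $\dist(\phi\circ F,A^2(\DD))\geq\delta$ whenever
$\sup_{\DD}|F-f|\leq\delta$. By the definition of $H_\phi$,
\[a\,(\phi\circ F)-P(\phi g)\circ F=(H_\phi g)\circ F-(\phi\circ F)(g\circ F-a).\]
We may assume that the right side of \eqref{EqDisc} is finite. The identity then shows
that the holomorphic function $P(\phi g)\circ F$ belongs to $A^2(\DD)$. So the left
side of the identity has norm at least $\delta|a|$, and the triangle inequality gives
\eqref{EqDisc}.
\end{proof}

\begin{remark}
Measuring a symbol by its local $L^2$ distance to holomorphic functions is an idea
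familiar from work of Luecking \cite{Lue92} and Li \cite{Li94}, and it underlies
\cite{Zim21}. Testing on functions that concentrate near a boundary disc, and
integrating an estimate over nearby discs, is the strategy of
\cite{FS98,FS01,CS09,CCS18,CSS20}. It goes back to Catlin \cite{Cat81} and to Diederich
and Pflug \cite{DP81}. The savings here come from the form of \eqref{EqDisc}, which
accepts curved discs and functions that are only nearly constant on them, and from the
choice of discs and test functions.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Proof of Theorem \ref{ThmC2}}

Pseudoconvexity enters through the following case of \cite[Theorem 2.2.3]{Hor65}.

\begin{theorem*}[H\"ormander]
For each bounded pseudoconvex domain $\D$ there is a constant $C_\D$ such that every
$\dbar$-closed $(0,1)$-form $\alpha$ with coefficients in $L^2(\D)$ can be written as
$\alpha=\dbar u$ with $\|u\|_\D\leq C_\D\|\alpha\|_\D$.
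\end{theorem*}

We apply it in the classical way: cut off, divide by a holomorphic function, solve
$\dbar$, and multiply back. This takes over the role that \cite[Lemma 3]{Sah12} plays
in \cite{CCS18}. The Lipschitz condition supplies interior and exterior cones, as in
\cite[Proposition 9]{FS01} and \cite{CCS18}.

\begin{proof}[Proof of Theorem \ref{ThmC2}]
Suppose that $\phi\circ f$ is not holomorphic. We first write a piece of the disc as a
graph. Since $f$ is not constant, the zeros of $f'$ are isolated, and isolated
singularities of the continuous function $\phi\circ f$ are removable. So there is
$\zeta_0\in\DD$ with $f'(\zeta_0)\neq0$ such that $\phi\circ f$ is not holomorphic on
any neighborhood of $\zeta_0$.

Near $p=f(\zeta_0)$, in suitable real orthonormal coordinates $(x',x_4)$, the domain
is the region above the graph of an $L$-Lipschitz function of $x'$. Let $B$ be an open
ball in the cone of vectors $\{x_4>L|x'|\}$. Then $q+tB$ lies in $\D$ and $q-tB$ misses
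$\D$, for all $q\in b\D$ near $p$ and all $t$ in some interval $(0,t_0)$. Choose
$v\in B$ that is not a complex multiple of $f'(\zeta_0)$, and choose $0<c<1$ so that
$\lambda v\in B$ for all $\lambda\in\C$ with $|\lambda-1|<c$.

For a small $\ep>0$, assign the coordinates $(z_1,z_2)$ to the point
$p+\ep z_1f'(\zeta_0)+z_2v$. This complex affine change multiplies all $L^2$ norms by
one constant, so $H_\phi$ remains compact. By the inverse function theorem, we may
restrict $f$ to a neighborhood of $\zeta_0$ and reparametrize it as
\[f(\zeta)=(\zeta,\gamma(\zeta)),\qquad|\zeta|<3,\]
where $\gamma$ is holomorphic and $f(0)=p$. The function $\phi\circ f$ is still not
holomorphic on $\DD$. Let $\delta$ be given by Lemma \ref{LemDisc}, and let
$0<t<\min(t_0,\delta/2)$. For $|\zeta|<3$ the translates
$F_w(\zeta)=(\zeta,\gamma(\zeta)+w)$ satisfy
\begin{equation}\label{EqCone}
F_w(\zeta)\in\D\ \text{ if }|w-t|<ct,\qquad
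F_w(\zeta)\notin\D\ \text{ if }|w+t|<ct.
\end{equation}
Note that $(\zeta,w)\mapsto F_w(\zeta)$ is injective and preserves volume.

Next we construct the test functions. By the second part of \eqref{EqCone},
\[h_t(z)=\frac{t}{(z_2-\gamma(z_1)+t)^2}\]
is holomorphic on $\D'=\D\cap\{|z_1|<3\}$, and
\[\|h_t\|_{\D'}^2\leq 9\pi\int_{|w+t|\geq ct}\frac{t^2}{|w+t|^4}\,dV(w)
=\frac{9\pi^2}{c^2}.\]
Fix a smooth function $\chi(z_1)$ that has compact support in $\{|z_1|<3\}$ and equals
$1$ for $|z_1|\leq2$. Let $N$ be a positive integer. The form $z_1^{-N}h_t\dbar\chi$,
taken to be zero outside $\{2<|z_1|<3\}$, is smooth and $\dbar$-closed on $\D$. By
H\"ormander's theorem it equals $\dbar u_t$, where $\|u_t\|_\D\leq C2^{-N}$ and $C$
depends on neither $t$ nor $N$. Hence the functions
\[g_t=\chi h_t-z_1^Nu_t\]
are holomorphic on $\D$, and for fixed $N$ they form a bounded set in $A^2(\D)$.

Finally, let $W_t=\{w\in\C:|w-t|<ct\}$ and $T_t=\bigcup_{w\in W_t}F_w(\DD)\subset\D$.
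For $w\in W_t$ we have $|F_w-f|=|w|<\delta$, and $h_t\circ F_w$ is the constant
$a=t/(w+t)^2$, whose modulus is at least $1/(9t)$. Lemma \ref{LemDisc} gives
\[\frac{\delta}{9t}\leq\|(H_\phi g_t)\circ F_w\|_{\DD}+\|(g_t-h_t)\circ F_w\|_{\DD}.\]
Take $L^2$ norms in $w\in W_t$. Since $|g_t-h_t|=|z_1^Nu_t|\leq|u_t|$ on $T_t$, we
obtain
\[\frac{\sqrt{\pi}\,c\,\delta}{9}\leq\|H_\phi g_t\|_{T_t}+C2^{-N}.\]
Keep $N$ fixed. By compactness, $H_\phi g_t$ converges in $L^2(\D)$ to some $G$ along a
sequence $t\to0$. Along this sequence
\[\|H_\phi g_t\|_{T_t}\leq\|H_\phi g_t-G\|_\D+\|G\|_{T_t}\to0,\]
because $\vol(T_t)\to0$. Thus $\sqrt{\pi}\,c\,\delta/9\leq C2^{-N}$ for every $N$,
which is impossible.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Proof of Theorem \ref{ThmConvex}}

On a convex domain the test functions can be chosen exactly constant on the discs, so
the last term of \eqref{EqDisc} disappears. The reason is the standard fact that a
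boundary disc lies in a supporting complex hyperplane (compare
\cite[Section 2]{FS98}), whose short proof we include.

\begin{proof}[Proof of Theorem \ref{ThmConvex}]
Suppose that $\phi\circ f$ is not holomorphic, and let $\delta$ be given by Lemma
\ref{LemDisc}. Translate so that $f(0)=0$. By convexity there is a complex linear
functional $\ell$ with $\re\ell>0$ on $\D$. The holomorphic function $\ell\circ f$ has
non-negative real part and vanishes at $0$. Hence $\ell\circ f\equiv0$ by the open
mapping theorem.

The unit vectors
\[g_j=\frac{e^{-j\ell}}{\|e^{-j\ell}\|_\D},\qquad j=1,2,\ldots,\]
tend to zero pointwise, and therefore weakly in $A^2(\D)$. Indeed, given $z\in\D$, put
$s=\frac12\re\ell(z)>0$. The open set $U=\D\cap\{\re\ell<s\}$ is non-empty because
$0\in b\D$. So $\|e^{-j\ell}\|_\D\geq e^{-js}\vol(U)^{1/2}$, and
$|g_j(z)|\leq e^{-js}\vol(U)^{-1/2}\to0$.

Fix $0<t<1$ with $t\diam\D\leq\delta$. For each $w\in\D$, convexity shows that
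\[F_w(\zeta)=(1-t)f(\zeta)+tw\]
is an analytic disc in $\D$, and $|F_w-f|=t|w-f|\leq\delta$. Since
$\ell\circ f\equiv0$, the function $g_j\circ F_w$ is the constant $a=g_j(tw)$. Since
$\re\ell(w)>0$, we have $|a|\geq|g_j(w)|$. Lemma \ref{LemDisc} now gives
\[\delta|g_j(w)|\leq\|(H_\phi g_j)\circ F_w\|_{\DD}.\]
Square this and integrate over $w\in\D$. For fixed $\zeta$, the map
$w\mapsto F_w(\zeta)$ is a homothety of ratio $t$ that sends $\D$ into itself. Hence
\[\delta^2\leq\int_{\DD}\int_\D|(H_\phi g_j)(F_w(\zeta))|^2\,dV(w)\,dV(\zeta)
\leq\pi t^{-2n}\|H_\phi g_j\|_\D^2.\]
The right side tends to zero as $j\to\infty$, because $H_\phi$ is compact and
$g_j\to0$ weakly. This contradicts $\delta>0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
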